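\documentclass[aps,pra,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}
\title{Feshbach resonances and the singlet content of weakly bound molecules:\\ exact bounds and application to isotopic NaK pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact relations between the Feshbach resonances of a heteronuclear alkali pair and the optical coupling of its weakly bound molecules to singlet excited levels. Viel and Simoni found numerically that Na$^{39}$K has both broad resonances and molecules suited to two-photon transfer [Phys. Rev. A {\bf 93}, 042701 (2016)]. We show that the first property enforces the second. For any number of hyperfine channels, the singlet transition strength obeys a sharp lower bound proportional to the resonance strength. The coefficient is given in closed form, and an explicit remainder vanishes in the frame-transformation approximation. The transition strength also equals, up to normalization, the derivative of the scattering length with respect to the singlet scattering length, and it satisfies a two-point inequality with no remainder. Applied to published data, the bounds rank the resonances of the three NaK isotopologues. They also account for nearly all of the 31~G that separate the predicted and measured positions of the broad ground-state resonance of Na$^{39}$K.
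\end{abstract}
\maketitle

\section{Introduction}

Ultracold polar molecules are now widely used to study dipolar quantum matter, and most samples are assembled in two steps. A magnetic Feshbach resonance (FR) first binds pairs of atoms into weakly bound dimers~\cite{Chin}. A two-photon transition then carries the dimers to the lowest singlet level~\cite{Ni,Park}. If the intermediate level is a singlet, only the short-range singlet part of the dimer takes part in the second step. The choice of a resonance therefore depends on how large that part is.

For NaK this question was studied by Viel and Simoni in a close-coupling survey of three isotopologues~\cite{VS}. They found broad resonances and singlet-rich dimers for Na$^{39}$K, almost pure triplet dimers for Na$^{40}$K, and a drawback in each route they examined for Na$^{41}$K. These conclusions were read from numerical wave functions, and Franck-Condon factors were not evaluated. Other fits give a considerably larger singlet scattering length for Na$^{39}$K~\cite{Temelkov,Zhu}, and the resonance predicted at 442.51~G was observed at 411.33~G~\cite{Hartmann}. Ground-state Na$^{39}$K molecules~\cite{Voges} and Na$^{41}$K Feshbach molecules~\cite{Lee} have since been produced.

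The singlet content is still obtained system by system from coupled-channel wave functions~\cite{Schulze,ZJL}. The closest analytic results rely on two-channel models. Wu {\it et al.} estimated the singlet admixture of Na$^{40}$K from its binding curve~\cite{Wu}. Schneider and Saenz described photoassociation near a FR with parameters specific to each transition~\cite{SS}. The closed-channel probability is known to be tied to the resonance strength~\cite{WTC,ZL}, but this does not fix its spin composition. Indeed, Naidon showed that scattering data leave the closed-channel parameters of such models undetermined~\cite{Naidon}. Quantum defect theory with a frame transformation predicts resonances from the singlet and triplet scattering lengths, by solving the multichannel problem numerically~\cite{Burke,Hanna,Cui}. We know of no general bound on the singlet transition strength in terms of scattering data.

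This work provides one. It applies to overlapping resonances, to any binding energy, and to any deeply bound singlet intermediate level. The tools are classical: Green's identity, Krein's resolvent formula~\cite{AK}, and Loewner's inequality for monotone matrix functions~\cite{Loewner}. The new elements are the resulting relations for alkali pairs, Eqs.~\eqref{bound}, \eqref{main}, \eqref{twopoint} and \eqref{sweep}. No coupled-channel calculation is performed here, and all numbers follow by arithmetic from published data.

Section~\ref{methods} defines the model and derives the bounds. Section~\ref{results} applies them to the boson-fermion pair and to the two boson-boson pairs. Section~\ref{concl} summarizes the results and their limits.

\section{Methods}\label{methods}

\subsection{Coupled-channel model}

We consider $s$-wave motion at a fixed projection $M$ of the total spin, in units where $\hbar^2/2\mu=1$. The radial function $u(R)$ is a vector with one component per spin state. It vanishes at the origin and obeys $Hu=Eu$, with
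\begin{equation}\label{H}
H=-\frac{d^2}{dR^2}+V_S(R)P_S+V_T(R)P_T+W .
\end{equation}
Here $P_S$ and $P_T=1-P_S$ project on electronic singlet and triplet states. The constant real symmetric matrix $W$ contains the hyperfine and Zeeman energies at field $B$. The potentials are cut off deep in the repulsive core so that they are bounded, and they decay as $R^{-6}$. They coincide for $R\ge R_0$, where exchange is negligible.

The entrance channel is a unit eigenvector $e$ of $W$, and energies are measured from its threshold, so that $We=0$. Unless stated otherwise, $e$ is the nondegenerate lowest state of the block. We write $u_e=e\cdot u$ and define
\begin{equation}\label{p}
v=P_Se,\qquad p=|v|^2=\tfrac14-\langle s_{az}\rangle\langle s_{bz}\rangle>0 .
\end{equation}
The last equality follows from $P_S=\frac14-\vec s_a\cdot\vec s_b$, because each atom has a definite $m_f$. The number of singlet spin states in the block is denoted by $r$. For the bosonic NaK pairs, $r=2$ when $M=2$ and $r=1$ when $M=\pm3$.

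Let $\Phi(R)$ be the vibrational function of a singlet intermediate level multiplied by the electronic transition moment. We assume only that $\Phi$ is real and vanishes for $R\ge R_0$. A delta function, which probes the density at one distance, is also allowed. Let $\phi_S$ and $\phi_T$ be the regular single-channel solutions in $V_S$ and $V_T$ at energy $E$, and set
\begin{equation}\label{t}
t=\int\Phi\,P_Su\,dR,\qquad \tau=\int\Phi\,\phi_S\,dR,\qquad \sigma=t/\tau ,
\end{equation}
with $\tau\ne0$. Up to a common angular factor, the $r$ components of $t$ are the transition amplitudes to the nuclear-spin sublevels of the intermediate level. The total transition strength is $|t|^2$.

For $R\ge R_0$ the functions $\phi_S$, $\phi_T$ and $u_e$ obey the same scalar equation. Their Wronskians $\{g,h\}=gh'-g'h$ are constant there, and will always be evaluated in that region. We assume $\{\phi_T,\phi_S\}\neq0$, which at threshold means $a_S\ne a_T$.

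\subsection{Lower bound on the singlet transition strength}\label{secB}

The idea is to compare $u$ with an auxiliary function that scatters like a pure triplet but has the spin of the entrance channel. Let $\chi$ be the solution of
\begin{equation}\label{chi}
-\chi''+(V_S-E)\chi=c\,\Phi,\qquad c=\{\phi_T,\phi_S\}/\tau ,
\end{equation}
that equals $\phi_T$ for $R\ge R_0$. Multiplying by $\phi_S$ and integrating by parts over $[0,R_0]$ gives
\[
c\tau=\{\phi_T,\phi_S\}-\phi_S'(0)\chi(0),
\]
so that $\chi(0)=0$. Now define
\begin{equation}\label{w}
w=\chi\,v+\phi_T\,(e-v),\qquad \eta=\chi-\phi_T .
\end{equation}
The function $\eta$ vanishes for $R\ge R_0$, where $w=\phi_Te$. Since $v$ is a singlet, $e-v$ is a triplet and $We=0$, we have
\begin{equation}\label{Hw}
(H-E)w=c\,\Phi\,v+\eta\,Wv .
\end{equation}
Take the scalar product of Eq.~\eqref{Hw} with $u$, subtract $w\cdot(H-E)u=0$, and integrate over $[0,R_0]$. The left side reduces to the boundary term $\{\phi_T,u_e\}$, and the first term on the right gives $c\,v\cdot t$. Therefore
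\begin{equation}\label{identity}
v\cdot\sigma=\frac{\{\phi_T,u_e\}-\rho}{\{\phi_T,\phi_S\}},\qquad
\rho=\int_0^{R_0}\eta\;(Wv)\cdot u\,dR .
\end{equation}
This identity gives the amplitude for the nuclear-spin state $v/\sqrt p$. Two applications of the Cauchy-Schwarz inequality then yield
\begin{equation}\label{bound}
|\sigma|\ \ge\ \frac{|\{\phi_T,u_e\}|-|\rho|}{\sqrt p\;|\{\phi_T,\phi_S\}|},\qquad
|\rho|\le|Wv|\,\|\eta\|\,\|u\|_{\rm in},
\end{equation}
where both norms are $L^2$ norms on $[0,R_0]$.

Equations~\eqref{identity} and \eqref{bound} are exact for the Hamiltonian~\eqref{H}. No closed channel has been singled out, and the remainder contains no energy denominator. The derivation does not use that $e$ is the lowest channel, so it also covers inelastic collisions, for which $u$ is complex. Exchanging $S$ and $T$ gives a bound for triplet intermediate levels, with $1-p$ in place of $p$.

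The frame-transformation (FT) approximation neglects $W$ for $R<R_0$~\cite{Burke,Hanna}. Then $\rho=0$, and $P_Su=\sigma\phi_S$ in the inner region, so that $\sigma$ does not depend on the intermediate level. The bound is an equality whenever $\sigma$ is parallel to $v$. This is always so for $r=1$, and the constant therefore cannot be improved. We now write out three cases with $\rho=0$. In each, the remainder can be restored from Eq.~\eqref{bound}.

For a collision at threshold we normalize $u_e\to R-a$ and $\phi_{S,T}\to R-a_{S,T}$. The Wronskians are $a-a_T$ and $a_S-a_T$, whence
\begin{equation}\label{PA}
n\equiv|\sigma|^2\ \ge\ \frac{(a-a_T)^2}{p\,(a_S-a_T)^2}.
\end{equation}
The quantity $n$ is the unsaturated singlet photoassociation rate, divided by the rate for a pure singlet collision.

For a normalized molecule of energy $E=-\kappa^2$, we have $u_e=\mathcal A\,j_\kappa$ beyond $R_0$. Here $j_\kappa\sim e^{-\kappa R}$ is the decaying solution and $\mathcal A$ is the asymptotic normalization constant. Then
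\begin{equation}\label{mol}
|t|^2\ \ge\ \frac{\mathcal A^2}{p}\,\frac{\tau^2\,\{\phi_T,j_\kappa\}^2}{\{\phi_T,\phi_S\}^2}.
\end{equation}
The last factor involves only single-channel functions at energy $E$.

At a pole of $a$ there is a zero-energy solution with $u_e\to1$, for which $\{\phi_T,u_e\}=-1$. Its closed-channel norm
\begin{equation}\label{Rstar}
R^*=\int_0^\infty\left(|u|^2-u_e^2\right)dR
\end{equation}
is the resonance length. Indeed, Bethe's formula~\cite{Bethe} reads here $r_{\rm eff}=2\int_0^\infty(1-u_e^2)\,dR-2R^*$. This becomes Eq.~(7) of Ref.~\cite{VS} when the integral is given its van der Waals value. The resonance strength is $s_{\rm res}=\bar a/R^*$, with $\bar a=0.956\,R_{\rm vdW}$ the mean scattering length~\cite{GF}.

To compare different isotopes we express the singlet strength per closed-channel molecule as an energy,
\begin{equation}\label{C}
\mathcal C=\frac{\hbar^2}{2\mu}\,\frac{|\sigma|^2}{R^*}\,\frac{\bar a^2+(a_S-\bar a)^2}{\bar a}.
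\end{equation}
The last factor converts $\phi_S$ to a solution $\hat\phi_S$ that, in van der Waals quantum defect theory, has the semiclassical amplitude $k(R)^{-1/2}$ inside the well~\cite{Julienne}. Thus $|t|^2/R^*=(2\mu\mathcal C/\hbar^2)(\int\Phi\hat\phi_S\,dR)^2$. On this scale a pure singlet vibrational level has $\mathcal C$ equal to the level spacing divided by $\pi$.

With $\bar E=\hbar^2/(2\mu\bar a^2)$, Eq.~\eqref{bound} gives
\begin{equation}\label{main}
\mathcal C\ \ge\ \bar E\,s_{\rm res}\,K\ \ge\ \bar E\,s_{\rm res}\,K_T ,
\end{equation}
where
\begin{equation}\label{K}
K=\frac{\bar a^2+(a_S-\bar a)^2}{p\,(a_S-a_T)^2},\qquad
K_T=\frac{\bar a^2}{p\,[\bar a^2+(a_T-\bar a)^2]} .
\end{equation}
The inequality $K\ge K_T$ holds because $\bar a(a_T-a_S)$ is the cross product of the plane vectors $(\bar a,a_S-\bar a)$ and $(\bar a,a_T-\bar a)$. A broad resonance thus guarantees a singlet-rich molecule unless $|a_T|\gg\bar a$. The second bound requires no knowledge of the singlet potential.

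We finally estimate the size of the remainder. This paragraph is an order-of-magnitude argument and is not used in any derivation. Suppose that $\tau$ is not accidentally small. Then $\|\eta\|^2$ and $\|u\|_{\rm in}^2$ are of the order of the squared semiclassical amplitudes times $\int_0^{R_0}dR/2k\approx R_0^4/(32R_{\rm vdW}^2)$. The error in the singlet amplitude, relative to the total short-range amplitude of $u$, is then governed by
\begin{equation}\label{zeta}
\zeta=\frac{|Wv|}{\sqrt p}\,\frac{R_0^4}{32R_{\rm vdW}^2}.
\end{equation}
It is further divided by the sine of the singlet-triplet phase difference, which lies between $0.5$ and $1$ for NaK. At $R_0=23\,a_0$ the NaK exchange energy is below 1\% of the dispersion energy~\cite{Hartmann}. With $|Wv|/\sqrt p\approx h\times2.5$~GHz, typical of fields near 450~G, we obtain $\zeta\approx0.06$.

\subsection{Variation of the singlet potential}\label{secC}

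A second set of relations holds with no remainder. Consider the family
\begin{equation}\label{family}
H_\lambda=H+\lambda\,P_S\,|\Phi\rangle\langle\Phi| .
\end{equation}
For an optical $\Phi$, the added term is the light shift caused by an off-resonant laser. For a delta function, it is a local correction to the singlet well, similar to those used to fit Feshbach spectra~\cite{VS}. We label the members of the family by their singlet scattering length $x$, and write $a(x)$ for the coupled-channel scattering length at fixed $B$.

Take the threshold solutions $u_1,u_2$ of two members with finite $a_i$ and $x_i$, normalized as in Eq.~\eqref{PA}. Integrate $u_2\cdot H_{\lambda_1}u_1-u_1\cdot H_{\lambda_2}u_2=0$ over all $R$. The closed channels give no boundary term, and the entrance channel gives $-(a_1-a_2)$. The same calculation applies to the singlet channel alone. Hence
\begin{equation}\label{green}
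a_1-a_2=(\lambda_1-\lambda_2)\,t_1\cdot t_2,\qquad
x_1-x_2=(\lambda_1-\lambda_2)\,\tau_1\tau_2 ,
\end{equation}
and division gives
\begin{equation}\label{gram}
\frac{a_1-a_2}{x_1-x_2}=\sigma_1\cdot\sigma_2 .
\end{equation}
The limit $x_2\to x_1$ and the Cauchy-Schwarz inequality yield, respectively,
\begin{equation}\label{twopoint}
\frac{da}{dx}=n(x),\qquad
n(x_1)\,n(x_2)\ \ge\ \left[\frac{a(x_1)-a(x_2)}{x_1-x_2}\right]^2 .
\end{equation}
These relations keep the hyperfine interaction at all distances. For $r=1$ the inequality is an equality.

The form of $a(x)$ shows how tight the inequality is for larger $r$. Choose a reference member, labeled $*$, that has finite $x_*$ and no bounded zero-energy solution, and measure $\lambda$ from it. Let $G$ be its zero-energy Green operator, which maps a source to the regular bounded solution. Green's identity shows that the $r\times r$ matrix $\mathcal G=P_S\langle\Phi|G|\Phi\rangle P_S$ is real and symmetric. Let $g$ be its single-channel analogue.

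From $u=u_*-\lambda G\Phi t$ we get $t=(1+\lambda\mathcal G)^{-1}t_*$, and likewise $\tau=\tau_*/(1+\lambda g)$. This also establishes the continuity used in Eq.~\eqref{twopoint}. With $y=1/(x-x_*)$, the second of Eqs.~\eqref{green} becomes $1/\lambda=\tau_*^2y-g$. The first then reads
\begin{equation}\label{pick}
a-a_*=\sigma_*\cdot\left(y-\frac{g-\mathcal G}{\tau_*^2}\right)^{-1}\sigma_*
=n_*\sum_k\frac{\omega_k}{y-\Lambda_k}.
\end{equation}
The sum runs over at most $r$ distinct eigenvalues $\Lambda_k$, with weights $\omega_k\ge0$ and $\sum_k\omega_k=1$.

Differentiation gives $n=n_*y^2\sum_k\omega_k/(y-\Lambda_k)^2$, whereas Eq.~\eqref{twopoint} gives
\begin{equation}\label{ref}
n(x)\ \ge\ \frac{(a-a_*)^2}{n_*(x-x_*)^2}.
\end{equation}
At the $k$th pole the ratio of the right side to the left side tends to $\omega_k$. At most $r$ singlet scattering lengths therefore place a resonance at a given field, and the fractions of the true strength captured by the bound at these resonances add up to one. Between two poles, $a-a_*$ passes through zero while $n$ stays positive. For $r\ge2$ the inequality thus has no converse.

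In the FT approximation one reference is known explicitly. For $\lambda=-c/\int\Phi\chi\,dR$, Eq.~\eqref{Hw} shows that $w$ is a threshold solution of $H_\lambda$. For a generic $\Phi$ and field we may therefore take
\begin{equation}\label{FTref}
x_*=a_*=a_T,\qquad \sigma_*=v,\qquad n_*=p ,
\end{equation}
and Eq.~\eqref{ref} reduces to Eq.~\eqref{PA}.

Equation~\eqref{ref} also limits how little a resonance can move when the singlet potential is changed. Near a simple pole, $a\simeq-\Gamma/(B-B_{\rm res})$, where $\Gamma=a_{bg}\Delta$ for an isolated resonance. Comparing the double poles on both sides gives
\begin{equation}\label{shift}
-\frac1\Gamma\,\frac{dB_{\rm res}}{dx}\ \ge\ \frac{1}{n_*(x-x_*)^2}.
\end{equation}

For a finite change, let $x_1<x_2$ lie on the same side of $x_*$, and suppose $a(x_1)>a_*$. If $a$ has no pole between $x_1$ and $x_2$, it increases and stays above $a_*$. Dividing Eq.~\eqref{ref} by $(a-a_*)^2$ and integrating then gives $1/[a(x_1)-a_*]\ge(y_1-y_2)/n_*$. Consequently, a resonance must cross every field at which
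\begin{equation}\label{sweep}
a(x_1)-a_*\ >\ \frac{n_*}{y_1-y_2}
\end{equation}
when the singlet scattering length is raised from $x_1$ to $x_2$.

\section{Results}\label{results}

All numbers in this section use the FT approximation. We take $\bar a=50.7\,a_0$ and $\bar E/h=48$~MHz for the three isotopologues. The weight $p$ follows from Eq.~\eqref{p} and the Breit-Rabi formula. For a state $|1,m\rangle$ with nuclear spin $3/2$,
\begin{equation}
\langle s_z\rangle=-\frac{\xi+m/2}{2\sqrt{1+m\xi+\xi^2}},\qquad
\xi=\frac{(2.803~{\rm MHz/G})\,B}{\nu_{\rm hf}},
\end{equation}
with $\nu_{\rm hf}=1771.6$, $461.7$ and $254.0$~MHz for Na, $^{39}$K and $^{41}$K. The state $|9/2,-9/2\rangle$ of $^{40}$K has $\langle s_z\rangle=-1/2$.

Table~\ref{tab} evaluates Eq.~\eqref{main} with the resonance strengths and scattering lengths of Ref.~\cite{VS}. Those strengths were extracted from the effective range by assuming a pure van der Waals tail, which adds some uncertainty. An error of $2\,a_0$ in $R^*$ would change the entries at 88.68, 442.51 and 470.08~G by roughly 30\%, 15\% and 10\%.

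\begin{table}[htb]
\caption{Lower bounds on the singlet strength $\mathcal C/h$, in MHz, from Eq.~\eqref{main}. The values of $B_{\rm res}$ and $s_{\rm res}$ are from Ref.~\cite{VS}. So are the scattering lengths, $(a_S,a_T)/a_0=(63,-838)$, $(255,-84)$ and $(-3.65,267)$ for Na$^{40}$K, Na$^{39}$K and Na$^{41}$K.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llrrrrr}
Pair & Channel & $B_{\rm res}$ (G) & $s_{\rm res}$ & $p$ & $\bar Es_{\rm res}K/h$ & $\bar Es_{\rm res}K_T/h$\\ \hline
Na$^{40}$K & $|1,1\rangle+|9/2,-9/2\rangle$ & 77.78 & 0.682 & 0.104 & 1.1 & 1.0\\
 & & 88.68 & 9.92 & 0.101 & 16 & 15\\ \hline
Na$^{39}$K & $|1,1\rangle+|1,1\rangle$ & 442.51 & 4.00 & 0.0544 & 1400 & 440\\
 & & 536.00 & 0.316 & 0.0450 & 130 & 42\\
 & $|1,1\rangle+|1,0\rangle$ & 498.23 & 3.35 & 0.0530 & 1200 & 380\\
 & $|1,-1\rangle+|1,-1\rangle$ & 241.40 & 2.47 & 0.275 & 170 & 53\\ \hline
Na$^{41}$K & $|1,1\rangle+|1,1\rangle$ & 73.35 & 1.60 & 0.129 & 45 & 31\\
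 & & 470.08 & 2.25 & 0.0472 & 170 & 120\\
 & & 531.59 & 0.168 & 0.0419 & 15 & 10\\
 & $|1,1\rangle+|1,-1\rangle$ & 531.87 & 2.70 & 0.0426 & 230 & 160\\
\end{tabular}
\end{ruledtabular}
\end{table}

For comparison, a pure singlet level bound by $E_b$ has $\mathcal C\simeq2.9\,E_b^{2/3}E_{\rm vdW}^{1/3}$ according to near-dissociation theory~\cite{LRB}. Here $E_{\rm vdW}=\hbar^2/(2\mu R_{\rm vdW}^2)\approx h\times44$~MHz.

\subsection{Na$^{40}$K}

The boson-fermion pair has a nearly resonant triplet potential, which makes $pK=3.4\times10^{-3}$ very small. Even the broad resonance at 88.68~G guarantees only $\mathcal C/h\approx16$~MHz, about 1\% of the value for a pure singlet level at the same energy. This explains how very broad resonances can coexist with the almost pure triplet molecules found in Refs.~\cite{VS,Schulze}.

A lower bound cannot show that the total strength is small. Equation~\eqref{identity}, however, is an equality. In this channel $v$ is proportional to the single nuclear-spin state $|m_{\rm Na}=1/2,\,m_{\rm K}=-4\rangle$, so the tabulated value of $\bar Es_{\rm res}K$ is the actual FT strength of the line to that sublevel. The corresponding amplitude is only a tenth of the total and is comparable to $\zeta$. The entries for this pair should therefore be read as orders of magnitude.

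\subsection{Na$^{39}$K}

For this pair $pK=0.386$, more than a hundred times the previous value. At 442.51~G the entrance threshold lies 2.35~GHz below the hyperfine-free asymptote. A pure singlet level at that energy would have $\mathcal C/h\approx1.8$~GHz, and the bound is 1.4~GHz. The strength of the resonance thus forces about three quarters of the pure singlet transition strength per closed-channel molecule. This makes the conclusion of Ref.~\cite{VS} quantitative for every deeply bound singlet intermediate level. For a resonance of this strength, about a quarter would be guaranteed whatever the singlet potential.

The bounds can be tested against data. Reference~\cite{VS} used $x_1=255\,a_0$. Other fits give $x_2=324(10)\,a_0$ and $331.8(20)\,a_0$, while all three agree on $a_T=-84\,a_0$~\cite{Temelkov,Zhu}. We represent the difference by a short-range correction of the form~\eqref{family}, and neglect the small differences in the dispersion coefficients and in the triplet well.

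According to Eq.~\eqref{shift}, resonances with $\Gamma>0$ must move down in field and those with $\Gamma<0$ must move up. With the fit parameters of Ref.~\cite{VS}, the poles at 442.51 and 536.00~G have $\Gamma>0$. They were observed at 411.33 and 508.73~G~\cite{Hartmann}. The $|1,-1\rangle+|1,-1\rangle$ poles at 2.01 and 241.40~G have $\Gamma<0$, and were observed at 32.5 and 247.1~G. All four directions are correct.

For the size of the shift we use Eq.~\eqref{sweep}. The two values of $x_2$ give $y_1-y_2=4.99\times10^{-4}a_0^{-1}$ and $5.45\times10^{-4}a_0^{-1}$. Near 412~G one has $p=0.058$, so the condition becomes $a(x_1)>32\,a_0$ and $a(x_1)>22\,a_0$, respectively. The fit of Ref.~\cite{VS}, with $B$ in gauss, is
\begin{equation}\label{fit}
\frac{a(x_1)}{a_0}=-114.8\,(1+3.72\times10^{-4}B)
\left(1+\frac{36.9}{B-442.51}\right)\left(1+\frac{2.27}{B-536.00}\right).
\end{equation}
It meets the condition from 413~G, respectively 411~G, up to the pole. The resonance must therefore descend at least to these fields. They depend little on the background slope, since even reversing its sign moves them by less than 2~G. The measured position is $411.33\pm1.28$~G~\cite{Hartmann}. The bound, which contains no adjusted parameter, accounts for nearly all of the 31~G discrepancy.

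The same data show how tight the bound is. Since $r=2$, each $\sigma_i$ makes an angle $\gamma_i$ with $v$ in a plane, and Eq.~\eqref{PA} captures the fraction $\cos^2\gamma_i$ of the true strength. Combining Eqs.~\eqref{identity} and \eqref{gram} gives
\begin{equation}
1+\tan\gamma_1\tan\gamma_2=\frac{p}{y_1-y_2}
\left[\frac1{a(x_1)-a_T}-\frac1{a(x_2)-a_T}\right].
\end{equation}
At the measured resonance $a(x_2)$ is infinite, and Eq.~\eqref{fit} gives $a(x_1)=24\,a_0$. We find $\tan\gamma_1\tan\gamma_2=0.08$ and $-0.01$ for the two values of $x_2$, with an uncertainty of $0.06$ from the measured field alone. The data are thus consistent with a nearly saturated bound for this resonance.

\subsection{Na$^{41}$K}

The second bosonic pair is intermediate, with $pK=0.075$. Feshbach molecules have been formed at the 73~G resonance~\cite{Lee}. Table~\ref{tab} shows that the 470~G resonance of the same channel guarantees almost four times as much singlet strength per closed-channel molecule.

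The advantage persists away from threshold. At equal binding energy and equal $\mathcal A$, the right side of Eq.~\eqref{mol} depends on the field only through $1/p$. It is therefore 2.7 times larger near 470~G than near 73~G. The entrance channel with the smaller singlet weight gives the stronger guarantee, because it needs a larger singlet amplitude to depart from triplet scattering.

Equation~\eqref{identity} also bears on the route through the weakly bound background level considered in Ref.~\cite{VS}. The Wronskian $\{\phi_T,j_\kappa\}$ vanishes at the energy of each triplet bound state. The last one is bound by about $\hbar^2/[2\mu(a_T-\bar a)^2]=h\times2.6$~MHz. A molecule at this energy has $v\cdot\sigma=0$ in the FT approximation, although its long-range tail has singlet weight $p$. The integrated singlet norm can thus be a poor guide to the optical coupling.

Finally, Ref.~\cite{Zhu} gives $a_S=3.39\,a_0$ in place of $-3.65\,a_0$. Equation~\eqref{sweep}, with the fit of Ref.~\cite{VS}, shows that this change alone lowers the 470.08~G resonance by at least 3.9~G and the 73.35~G resonance by at least 0.9~G. The latter is measured at 73.6(1)~G~\cite{Lee}, so the singlet correction by itself does not reproduce its position. These levels are mainly triplet, and we attribute the difference of about 1~G to changes in the triplet potential and dispersion coefficients, which lie outside the family~\eqref{family}. With that reservation, we expect the high-field resonance a few gauss below 470~G.

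\section{Conclusions}\label{concl}

We have shown that scattering data bound from below the optical coupling of a Feshbach molecule to any deeply bound singlet level. Equations~\eqref{identity}, \eqref{bound} and \eqref{twopoint}, and the shift laws~\eqref{shift} and \eqref{sweep}, are exact for the $s$-wave coupled-channel Hamiltonian. In the FT approximation they reduce to sharp closed forms involving only $a_S$, $a_T$, $\bar a$ and atomic constants. The association of broad resonances with singlet-rich molecules in Na$^{39}$K is then a case of a general law, which also explains the contrast with the other two isotopologues.

The numerical entries carry the errors of the FT approximation, which we have only estimated, and they do not improve on the precision of fitted resonance positions. For more than one singlet spin state the total strength is bounded from below only. Within these limits, the relations allow resonances of any heteronuclear alkali pair to be screened for a singlet pathway from their strength and the triplet scattering length alone.

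\end{document}
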